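\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[titletoc,title]{appendix}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Uniformly valid amplitude equations for a hydrodynamic active lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomson, Durey and Rosales formally reduced a ring of $N$ bouncing droplets, at a distance $\eps^2$ from a Hopf bifurcation, to a discrete complex Ginzburg-Landau equation coupled to a drift equation. They assumed slow modulation and $N\eps$ of order one. We prove the reduction without either assumption, for a general dynamic coupling potential. Every disturbance of size $\eps$ becomes slowly modulated, and the amplitude equations then describe it with relative error $O(\eps^2)$, uniformly in $N$. Their exponentially attracting states trap the lattice for all time. We also determine the Floquet stability of the exact periodic oscillations, uniformly in $N$. For even $N$ it is decided by two explicit quadratics, one of which detects an oscillatory instability absent from the earlier criterion. For large odd $N$, stability at onset is decided by a single number, in the regime where the earlier equations gave spurious predictions. For an explicit family of wave kernels, all even rings are stable at onset while all large odd rings are unstable.
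\end{abstract}

\section{Introduction}

Near a Hopf bifurcation, an extended dissipative medium is commonly reduced to a complex Ginzburg-Landau equation \cite{AK}. A multiple-scales calculation supplies the coefficients, but it presupposes a slowly modulated solution and does not show that the true motion obeys the reduced equation. For partial differential equations this gap is closed by the theory of error estimates \cite{CE,S1}, attractivity \cite{Eck} and pseudo-orbits \cite{S2}, which extends to media with a conserved field \cite{HSZ,GLSZ}. For rings of dissipative oscillators the reduction is usually formal \cite{Yan}. This is so for the equations that Thomson, Durey and Rosales \cite{TDR} derived for a lattice of bouncing droplets.

We prove that these equations, with an antiperiodic boundary condition when the number of droplets is odd, govern rings of every size and the infinite chain. The proof covers general dynamic coupling potentials, an extension proposed at the end of \cite{TDR}. We then obtain stability criteria for the periodic oscillations of the lattice itself.

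The closest rigorous results concern differential equations without memory. Gauss \emph{et al.}\ \cite{GLSZ} prove approximation, attractivity and global existence for reaction-diffusion systems with a Hopf bifurcation and a conservation law. Their conserved field is driven by the modulus of the amplitude alone, whereas the drift here is also driven by the phase gradient. Sukhtayev \cite{Suk} and Wheeler and Zumbrun \cite{WZ1,WZ2} match the spectra of Turing patterns with conservation laws to those of amplitude equations. Written for the strain, the system below has the form studied in \cite{WZ2} with the singular convection terms removed, a case in which the mean-mode criterion found there degenerates. From this literature we borrow Fourier mode filters \cite{S1}, the iteration of finite-time estimates \cite{S2}, and Lyapunov-Schmidt reduction of the Bloch problem \cite{Mie}.

\subsection{The hydrodynamic active lattice}

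Droplets bouncing in an annular channel on a vibrating bath interact through the slowly decaying waves that they emit. When the wave decay rate $\nu$ falls below a threshold $\nu_c$, an equispaced ring of $N$ droplets may begin to vibrate, with neighbors out of phase \cite{TCB}. The Hopf bifurcation responsible was analyzed in \cite{TDR0}, and spatial modulations were included in \cite{TDR}. That theory requires
\[
\mu=\frac{\alpha}{\eps}=O(1),\qquad\text{where}\quad \alpha=\frac{2\pi}{N},\quad \eps=\sqrt{\nu_c-\nu}.
\]
It predicts a second bifurcation as $\mu$ decreases, beyond which simulations show solitons and breathers. For odd $N$ and large $\mu$ it can also predict an instability that its authors identify as spurious.

\subsection{Lattice model and linear theory}
\label{sec:model}

\emph{Model.} In dimensionless variables the droplet positions $x_n$ and the wave field $h$ satisfy
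\begin{equation}
\label{eq:model}
\ddot x_n+\dot x_n=-\partial_xh(x_n,t),\qquad \mathcal Ph=\sum_{m\in\mathbb Z}H(x-x_m).
\end{equation}
The equilibrium is $x_n=n\delta$. A ring is a solution with $x_{n+N}=x_n+N\delta$, and the periodic wave kernel of \cite{TDR} is the periodization of $H$. We describe the linear operator $\mathcal P$ through the field $K(x,s;\nu)$ that remains a time $s$ after an impulse $H$. The droplet system has $\mathcal P=\partial_t+\nu$ and $K=\e^{-\nu s}H(x)$. In general we assume the following.

\begin{itemize}
\item[(H1)] $K$ is real, even in $x$, smooth in $(x,\nu)$ and continuous in $s$. For some $\eta>0$ and all $j,l\ge0$, we have $|\partial_x^j\partial_\nu^lK|\le C_{jl}\e^{-\eta(|x|+s)}$ when $\nu$ is near $\nu_c$.
\end{itemize}

With an external force $g$ included, the displacements $u_n=x_n-n\delta$ obey
\begin{equation}
\label{eq:u}
\ddot u_n+\dot u_n+\sum_m\int_0^\infty \partial_xK(m\delta+w,s)\,\mathrm ds=g_n(t),\qquad w=u_n(t)-u_{n-m}(t-s).
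\end{equation}
We write $\|\cdot\|$ for the supremum over $n$, and $\dd F_n=\frac12(F_{n+1}-F_{n-1})$, so that $\|\dd F\|\le\|F\|$. The wave force is locally Lipschitz and grows at most linearly in this norm, so solutions exist for all time. We take $u=0$ for $t\le0$, and $g$ piecewise continuous with
\begin{equation}
\label{eq:g}
\|\dd^jg(t)\|\le R_0\,\eps\big(\e^{-\eta t}+\eps^{j+2}\big),\qquad 0\le j\le3 .
\end{equation}

This setting contains \emph{every} initial condition of size $\eps$, however rough. Indeed, take an unforced solution on $t\ge1$ whose past displacements and initial velocities are $O(\eps)$. Replace its past by zero for $t\le0$ and by the $C^1$ cubic interpolant on $[0,1]$. By (H1) the result solves \eqref{eq:u} with $\|g\|=O(\eps\e^{-\eta t})$. In the droplet system, an initial wave slope that differs from equilibrium by $O(\eps)$ adds a force of the same size.

\emph{Linear theory.} For a function $\phi(m,s)$, put
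\[
\langle\phi\rangle_j=\sum_m\int_0^\infty\partial_x^jK(m\delta,s;\nu)\,\phi(m,s)\,\mathrm ds .
\]
This vanishes if $j$ is odd and $\phi$ is even in $m$, or if $j$ is even and $\phi$ is odd in $m$. The mode $\e^{\lambda t+\ii qn}$ solves the linearized problem when
\[
\D(\lambda,q;\nu)=\lambda^2+\lambda+\big\langle1-\e^{-\ii qm-\lambda s}\big\rangle_2=0 .
\]
The function $\D$ is even about both $q=0$ and $q=\pi$. As in \cite{TDR}, we consider the out-of-phase instability.

\begin{itemize}
\item[(H2)] At $\nu=\nu_c$, the only zeros of $\D$ with $\Re\lambda\ge0$ and $q\in(-\pi,\pi]$ are $(0,0)$ and $(\pm\ii\omega,\pi)$, with $\omega>0$. They are simple in $\lambda$, and the diffusion coefficients defined below satisfy $\Re D_1>0$ and $D_2>0$.
\end{itemize}

Set $\zeta=(-1)^m\e^{-\ii\omega s}$ and $\beta=1-\zeta$. With all quantities evaluated at $\nu_c$, define
\begin{equation}
\label{eq:coef}
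\begin{gathered}
\sigma_0=\partial_\lambda\D(\ii\omega,\pi),\qquad b_0=\partial_\lambda\D(0,0),\qquad \gamma=-\langle m\beta\rangle_3,\qquad
\gamma_1=\frac{\gamma}{\sigma_0},\qquad\gamma_2=-\frac{\gamma^*}{b_0},\\
\sigma_1=\frac{\partial_\nu\D(\ii\omega,\pi)}{\sigma_0},\qquad
\sigma_2=\frac{\langle|\beta|^2\beta\rangle_4}{2\sigma_0},\qquad
D_1=\frac{\langle m^2\zeta\rangle_2}{2\sigma_0},\qquad
D_2=\frac{\langle m^2\rangle_2}{2b_0}.
\end{gathered}
\end{equation}

For the droplet system, let $c(q)=\sum_mH''(m\delta)\cos qm$. Then
\[
(\lambda+\nu)\D=\lambda^3+(1+\nu)\lambda^2+\big(\nu+c(0)/\nu\big)\lambda+c(0)-c(q).
\]
By the Routh-Hurwitz criterion, (H2) holds if $c$ attains its maximum only at $0$ and its minimum only at $\pi$, both nondegenerate, and
\begin{equation}
\label{eq:thr}
(1+\nu_c)\,\omega^2=c(0)-c(\pi),\qquad \omega^2=\nu_c+c(0)/\nu_c .
\end{equation}

All constants below are locally uniform in $K$, with respect to the bounds in (H1). A kernel that depends on $N$ and converges as $N\to\infty$, such as the one in \cite{TDR}, is therefore covered whenever the hypotheses also hold for its limit.

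\subsection{The amplitude equations and their range of validity}

Let $T=\eps^2t$, $E_n=(-1)^n\e^{\ii\omega t}$, $\nabla=\dd/\eps$ and $\Delta F_n=(F_{n+1}-2F_n+F_{n-1})/\eps^2$. The equations for the complex amplitude $A$ and the real drift $B$ are
\begin{subequations}
\label{eq:amp}
\begin{align}
\partial_TA&=\sigma_1A-\sigma_2|A|^2A+\gamma_1A\nabla B+D_1\Delta A,\\
\partial_TB&=D_2\Delta B+2\Re\big[\gamma_2A\nabla A^*\big].
\end{align}
\end{subequations}
We measure $Z=(A,B)$ by $|Z|=\|A\|+\|\nabla A\|+\|\nabla B\|$, which ignores rigid rotations. Similarly, $[u](t)$ denotes the supremum of $|u_n(t)-u_{n-m}(t-s)|$ over all $n$, $|m|\le1$ and $0\le s\le1$. The weakly nonlinear regime is defined by the bounds
\begin{equation}
\label{eq:B}
[u](t)\le R\eps,\qquad\|\dd u(t)\|\le R\eps\,\ell(t),\qquad\text{where}\quad\ell(t)=\eps+(1+t)^{-1/2}.
\end{equation}

\begin{theorem}
\label{thm:main}
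Assume (H1), (H2) and \eqref{eq:g}, and let $\nu=\nu_c-\eps^2$.
\begin{itemize}
\item[(a)] There are $R,T_1,\eps_0>0$, depending only on $K$ and $R_0$, such that \eqref{eq:B} holds for $0\le T\le T_1$ when $\eps<\eps_0$.

\item[(b)] For any $R,T_1>0$ there are $C,\eps_0>0$, depending only on $K,R_0,R,T_1$, with the following property. Suppose that $\eps<\eps_0$, that \eqref{eq:B} holds on $[0,t]$, and that $T\ge T_1$. Then the amplitudes defined by \eqref{eq:AB} satisfy $|Z|\le C$ and
\begin{equation}
\label{eq:exp}
\big\|\nabla^j\big(u-\eps[AE+\cc+B]\big)\big\|\le C\eps^3,\qquad j=0,1 .
\end{equation}
They solve \eqref{eq:amp} up to remainders of norm at most $C(\eps^2+\eps^{-3}\|g(t)\|)$. On a ring,
\begin{equation}
\label{eq:bc}
A_{n+N}=(-1)^NA_n,\qquad B_{n+N}=B_n .
\end{equation}

\item[(c)] The amplitudes extend to smooth functions of $X=\eps n\in\mathbb R$. The bounds on $|Z|$ and on the remainders also hold with $\partial_X$ and $\partial_X^2$ in place of $\nabla$ and $\Delta$.
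\end{itemize}
\end{theorem}

For unforced motion the remainders are $O(\eps^2)$. No constant depends on $N$ or on the elapsed time, and the bifurcation may be subcritical. The error in the droplet positions is one order smaller than the $O(\eps^2)$ stated formally in \cite{TDR}. Some condition like \eqref{eq:B} is unavoidable, because it follows from the modulated form with $|Z|$ bounded; see \eqref{eq:back}.

For even $N$, \eqref{eq:amp} is the system of \cite{TDR}, with $\mu$ absorbed into $\nabla$ and $\Delta$. For odd $N$, the substitution $A\mapsto\e^{-\ii\mu X/2}A$ restores periodicity and shifts the threshold. It also produces the group speed and drift source of \cite{TDR}, with the limiting values $c_g=\ii D_1$ and $\gamma_3=-\Im\gamma_2$.

\subsection{Outline}

Theorem \ref{thm:main} is proved in \S\ref{sec:mech}. In \S\ref{sec:stab} we determine the stability of the exact periodic oscillations. In \S\ref{sec:long} we compare the lattice with exact solutions of \eqref{eq:amp} over finite and infinite times, and \S\ref{sec:disc} lists what remains open. Two lemmas are proved in the appendices.

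\section{Mechanics of the reduction}
\label{sec:mech}

We start from an arbitrary solution and use no \emph{ansatz}. The argument has four stages: (i) the solution is split exactly into oscillatory, drifting and damped parts; (ii) reflection symmetry is used to show that the quadratic force is effectively cubic; (iii) slow modulation is deduced; and (iv) the nonresonant terms are removed. Throughout, $\eps$ is small and $C$ is independent of $\eps$, $N$ and $t$.

\subsection{Splitting the solution}

A smooth $2\pi$-periodic symbol $\mathsf m(k)$ acts on bounded sequences by convolution with its Fourier coefficients. By Carlson's inequality for the sum of their moduli, its operator norm satisfies
\begin{equation}
\label{eq:carlson}
\|\mathsf m\|\le C\big(\|\mathsf m\|_{L^2}+\|\mathsf m\|_{L^2}^{1/2}\|\mathsf m'\|_{L^2}^{1/2}\big).
\end{equation}
The symbol of $\dd$ is $\ii\sin k$. Suppose that $F$ has spectrum (Fourier support) in $[-q_1,q_1]$, with $q_1<\pi$, and that $\mathsf m(k)/k^j$ is smooth near this interval. Dividing $\mathsf m$ by $(\ii\sin k)^j$ and inserting a cutoff gives
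\begin{equation}
\label{eq:bern}
\|\mathsf mF\|\le C\|\dd^jF\| .
\end{equation}

Write \eqref{eq:u} as $\mathcal Lu=f+g$, where $\mathcal L$ is the linearization at $u=0$ and $f$ is the nonlinear force. Then $u(t)=\int_0^tG(t-t')(f+g)(t')\,\mathrm dt'$, where the symbol $G(t,q)$ is the inverse Laplace transform of $1/\D$. The following lemma is proved in Appendix \ref{app:green}.

\begin{lemma}
\label{lem:green}
For any sufficiently small $q_0\in(0,\pi/10)$ there are smooth even symbols $\Lambda_0,\Lambda_1$ on $|k|\le2q_0$, and $\chi_0,\chi_1$ supported in $|k|\le q_0$, with $\Lambda_0,\chi_0$ real, such that
\[
G(t,q)=\chi_0(q)\e^{\Lambda_0(q)t}+2\Re\big[\chi_1(q-\pi)\e^{(\ii\omega+\Lambda_1(q-\pi))t}\big]+G_s(t,q),\qquad\|G_s(t)\|\le C\e^{-t/C}.
\]
The symbols $\Lambda_i,\chi_i$ are smooth in $\eps^2$, and
\begin{equation}
\label{eq:sym}
\begin{aligned}
\Lambda_1&=\eps^2\sigma_1-D_1k^2+O(\eps^4+k^4),&\chi_1&=\sigma_0^{-1}+O(\eps^2+k^2),\\
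\Lambda_0&=-D_2k^2+O(\eps^2k^2+k^4),&\chi_0&=b_0^{-1}+O(\eps^2+k^2).
\end{aligned}
\end{equation}
On sequences with spectrum in $[-q_0,q_0]$,
\begin{equation}
\label{eq:semi}
\|\dd^j\e^{\Lambda_it}\|\le C(1+t)^{-j/2},\qquad i,j\in\{0,1\},\quad0\le t\le\eps^{-2}.
\end{equation}
\end{lemma}

Consequently $u=aE+\cc+b+v$ exactly, where $a$ and $b$ vanish for $t\le0$ and
\begin{equation}
\label{eq:abv}
\dot a=\Lambda_1a+\chi_1[E^*(f+g)],\qquad\dot b=\Lambda_0b+\chi_0(f+g),\qquad v=\int_0^tG_s(t-t')(f+g)\,\mathrm dt'.
\end{equation}
Both $a$ and $b$ have spectrum in $[-q_0,q_0]$.

\subsection{Exploiting the reflection symmetry}

Let $w^e$ and $w^o$ be the even and odd parts of $w$ as a function of $m$. By parity, the quadratic force is
\begin{equation}
\label{eq:null}
-\tfrac12\langle w^2\rangle_3=-\langle w^ew^o\rangle_3,\qquad w^o=\tfrac12(u_{n+m}-u_{n-m})(t-s).
\end{equation}
Here $w^o$ is a sum of $|m|$ translates of $\pm\dd u$. Since the symbol of $\dd$ vanishes at \emph{both} critical wavenumbers, this factor gains one order.

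\begin{lemma}
\label{lem:nl}
Let $0\le j\le3$. Suppose that on $[0,t]$ we have \eqref{eq:B}, $\|\dd^iu\|\le C\eps\ell^i$ for $1\le i\le j$, and $\|\dd^{j+1}u\|\le\Theta\eps\ell^{j+1}$. Then $\|\dd^jf\|\le C'(1+\Theta)\eps^2\ell^{j+1}$ on $[0,t]$, with $C'$ independent of $\Theta$.
\end{lemma}

\begin{proof}
We have $|w|\le R\eps(1+|m|+s)$ and
\begin{equation}
\label{eq:ell}
\ell(t-s)\le(1+s)^{1/2}\ell(t),\qquad0\le s\le t .
\end{equation}
Up to factors polynomial in $|m|$ and $s$, which (H1) absorbs, it follows that $\dd^iw=O(\eps\ell^i)$ and $\dd^iw^o=O((1+\Theta)\eps\ell^{i+1})$ for $0\le i\le j$. The product rule $\dd(F\tilde F)_n=F_{n+1}\dd\tilde F_n+\tilde F_{n-1}\dd F_n$ gives the bound for \eqref{eq:null}.

By Taylor's theorem, the rest of $f$ is $\sum_m\int w^3\psi(w;m,s)\,\mathrm ds$. On the range of $w$, the function $\psi$ and its $w$-derivatives are $O(\e^{-\eta(|m|\delta+s)/2})$. Repeated use of the product rule and of
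\[
\dd\psi(w)_n=\dd w_n\int_0^1\psi'(w_{n-1}+2\tau\,\dd w_n)\,\mathrm d\tau
\]
bounds $\dd^j$ of this remainder by $C\eps^3\ell^j\le C\eps^2\ell^{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Suppose that \eqref{eq:B} holds up to a time $t\le T_1/\eps^2$, with $T_1\le1$. On this interval, Lemma \ref{lem:nl} gives $\|f(t')\|\le C_R\eps^2(1+t')^{-1/2}$, and Lemma \ref{lem:green} gives $\|\dd^jG(t')\|\le C(1+t')^{-j/2}$. Integrating,
\[
\|\dd^ju(t)\|\le\big[C_1R_0+C_R'(T_1+\eps^2)^{1/2}\big]\eps\ell^j,\qquad j=0,1,
\]
where $C_1$ depends only on $K$. Take $R=5C_1R_0$, and then $T_1$ and $\eps_0$ so small that the bracket is at most $2C_1R_0$. Both inequalities in \eqref{eq:B} are then strict. By continuity they persist up to $T_1$.
\end{proof}

\subsection{Deducing slow modulation}

\begin{lemma}
\label{lem:reg}
If \eqref{eq:B} holds on $[0,t_1]$, then on this interval $\|a\|\le C\eps$ and
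\begin{align*}
\|\dd^ju\|+\|\dd^ja\|+\|\dd^jb\|&\le C\eps\ell^j&&(1\le j\le4),\\
\|\dd^jv\|+\|\dd^j\dot a\|+\|\dd^j\dot b\|&\le C\eps\ell^{j+2}&&(0\le j\le2),
\end{align*}
with $C$ independent of $t_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:g}, $\|\dd^jg\|\le C\eps\ell^{j+2}$ for $j\le3$. By \eqref{eq:ell}, convolution with $G_s$ preserves any bound by a power of $\ell$. Lemma \ref{lem:nl} with $j=0$ therefore gives $\|f+g\|+\|v\|\le C\eps\ell^2$.

\emph{First differences.} Let $\Pi$ be a smooth even symbol, equal to $1$ near $[-q_0,q_0]$ and supported in $(-2q_0,2q_0)$. Put $Y=\Re(a\e^{\ii\omega t})$. Then
\[
b=\Pi(u-v),\qquad2Y=\Pi[(-1)^n(u-v)].
\]
The symbol $\Pi(q-\pi)$ is a smooth multiple of $1-\e^{-\ii q}$, so $\|\Pi[(-1)^nu]\|\le C[u]$. Hence $\|Y\|\le C\eps$ and $\|\dd Y\|+\|\dd b\|\le C\eps\ell$.

To recover the imaginary part, go back a quarter period $\tau=\pi/(2\omega)$. Write $\e^{-\Lambda_1\tau}=\mathsf m_1+\ii\mathsf m_2$ with real even symbols. By \eqref{eq:abv},
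\[
Y(t-\tau)=\mathsf m_1\Im\big(a(t)\e^{\ii\omega t}\big)+\mathsf m_2Y(t)+O(\eps\ell^2).
\]
We fix $q_0$ so small that $\mathsf m_1\ge\frac12$ on $|k|\le2q_0$. Inverting $\mathsf m_1$ gives $\|a\|\le C\eps$ and $\|\dd a\|\le C\eps\ell$.

\emph{Higher differences.} Assume the first estimate of the lemma up to order $j$, where $1\le j\le3$. Let $\Theta$ be the supremum of $\|\dd^{j+1}u\|/(\eps\ell^{j+1})$ on $[0,t_1]$, which is finite. Lemma \ref{lem:nl} gives
\begin{equation}
\label{eq:fv}
\|\dd^j(f+g)\|+\|\dd^jv\|\le C\eps\ell^{j+2}+C\Theta\eps^2\ell^{j+1}.
\end{equation}
Take $0<\vartheta<1$ and $\tau=\min(t/2,\vartheta/\eps^2)$. Duhamel's formula and \eqref{eq:semi} give
\begin{align*}
\|\dd^{j+1}a(t)\|&\le\frac{C\|\dd^ja(t-\tau)\|}{(1+\tau)^{1/2}}+C\int_{t-\tau}^t\frac{\|\dd^j(f+g)(t')\|}{(1+t-t')^{1/2}}\,\mathrm dt'\\
&\le C\big(\vartheta^{-1/2}+\vartheta^{1/2}\Theta\big)\eps\ell^{j+1}.
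\end{align*}
Here we used $(1+\tau)^{-1/2}\le C\vartheta^{-1/2}\ell$, $\tau^{1/2}\ell\le2$ and $\tau^{1/2}\eps\le\vartheta^{1/2}$. The same bound holds for $b$. Since $\|\dd^{j+1}v\|\le\|\dd^jv\|$, summing the three parts of $u$ yields
\[
\Theta\le C\vartheta^{-1/2}+C(\vartheta^{1/2}+\eps)\Theta .
\]
For a small fixed $\vartheta$ this bounds $\Theta$ and closes the induction. The second estimate of the lemma follows from \eqref{eq:fv}, \eqref{eq:abv}, \eqref{eq:sym} and \eqref{eq:bern}.
\end{proof}

\subsection{Removing the nonresonant terms}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
For $T\ge T_1$ we have $\ell\le C\eps$. Insert $u=aE+\cc+b+v$ into $w$, and expand $a$ and $b$ about the site $n$ and the time $t$. By Lemma \ref{lem:reg}, \eqref{eq:bern} and \eqref{eq:ell},
\begin{equation}
\label{eq:w}
w^e=\beta aE+\cc+O(\eps^3),\qquad w^o=m\big(\zeta E\,\dd a+\cc+\dd b\big)+O(\eps^4),
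\end{equation}
with errors that grow polynomially in $|m|$ and $s$.

By parity, $\langle w^3\rangle_4=\langle(w^e)^3+3w^e(w^o)^2\rangle_4$, and every term of $\langle w^4\rangle_5$ contains $w^o$. Thus
\[
f=-\langle w^ew^o\rangle_3-\tfrac16\langle(w^e)^3\rangle_4+O(\eps^5)=\sum_{|j|\le3}F_jE^j+O(\eps^5).
\]
Replacing $\nu$ by $\nu_c$ here costs $O(\eps^5)$. Using $\beta\zeta^*=-\beta^*$, we find $F_{-j}=F_j^*$ and
\begin{align*}
F_0&=2b_0\Re[\gamma_2a\,\dd a^*],&F_1&=\sigma_0\big(\gamma_1a\,\dd b-\sigma_2|a|^2a\big),\\
F_2&=-\langle m\beta\zeta\rangle_3\,a\,\dd a,&F_3&=-\tfrac16\langle\beta^3\rangle_4\,a^3 .
\end{align*}
Each $F_j$ has spectrum in $[-3q_0,3q_0]$. By Lemma \ref{lem:reg}, $\dd^iF_j=O(\eps^{3+i})$ for $i\le2$, and $\dot F_j=O(\eps^5)$.

The filters $\chi_0$ and $\chi_1$ annihilate $(-1)^nF_j$, whose spectrum lies near $\pi$. The symbol of $\eps^2\Delta$ is $-k^2+O(k^4)$. Hence \eqref{eq:abv}, \eqref{eq:sym} and \eqref{eq:bern} give
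\begin{align*}
\dot a&=\eps^2(\sigma_1+D_1\Delta)a+\sigma_0^{-1}\sum_{j=\pm1,\pm3}F_j\e^{\ii(j-1)\omega t}+O(\eps^5+\|g\|),\\
\dot b&=\eps^2D_2\Delta b+b_0^{-1}\sum_{j=0,\pm2}F_j\e^{\ii j\omega t}+O(\eps^5+\|g\|).
\end{align*}
Define the amplitudes by
\begin{equation}
\label{eq:AB}
\eps A=a-\sum_{j=-3,-1,3}\frac{F_j\e^{\ii(j-1)\omega t}}{\ii(j-1)\omega\sigma_0},\qquad
\eps B=b-\sum_{j=\pm2}\frac{F_j\e^{\ii j\omega t}}{\ii j\omega b_0}.
\end{equation}
On differentiation, the oscillating terms cancel up to $\dot F_j=O(\eps^5)$. Replacing $(a,b)$ by $(\eps A,\eps B)$ in the remaining terms also costs $O(\eps^5)$. Division by $\eps^3$ gives \eqref{eq:amp} with the stated remainders.

The bound on $|Z|$ and \eqref{eq:exp} follow from the estimates for $a$, $b$, $v$ and $F_j$. Condition \eqref{eq:bc} holds because $E_{n+N}=(-1)^NE_n$ and all the operators commute with shifts. For later use, \eqref{eq:w} and \eqref{eq:exp} also give
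\begin{equation}
\label{eq:back}
[u]\le\eps\big(4|Z|+C\eps\big),\qquad\|\dd u\|\le\eps^2\big(2|Z|+C\eps\big).
\end{equation}

For (c), every term in \eqref{eq:amp} has spectrum in $[-9q_0,9q_0]$. Take a Schwartz function $\varphi$ whose Fourier transform is even, equals $1$ near this interval and is supported in $(-\pi,\pi)$. The interpolation $F(X)=\sum_nF_n\varphi(X/\eps-n)$ is bounded in the supremum norm, and it respects the products in \eqref{eq:amp}. Under it, $\partial_X$ corresponds to the symbol $\ii k/\eps$. Since $\dd^jZ=O(\eps^j)$ for $1\le j\le4$, \eqref{eq:bern} shows that the first four derivatives of $Z$ are bounded. It also shows that $(\nabla-\partial_X)Z$ and $(\Delta-\partial_X^2)Z$ are $O(\eps^2)$.
\end{proof}

\section{Stability of periodic oscillations}
\label{sec:stab}

In this section the bifurcation is supercritical: $\Re\sigma_1>0$ and $\Re\sigma_2>0$. We put $\rho^2=\Re\sigma_1/\Re\sigma_2$. Theorem \ref{thm:main} cannot by itself decide stability on all rings. On a large ring, and close to the onset for an odd ring, the relevant growth rates are smaller than its remainders. We therefore study the Floquet problem directly.

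\subsection{Linear stability}

The uniform oscillations of the unforced lattice are wave trains,
\begin{equation}
\label{eq:train}
u_n=Vt+U(\theta),\qquad\theta=qn+\Omega t,\qquad q=\pi+k,
\end{equation}
where $U$ is $2\pi$-periodic with zero mean and first harmonic $2r\cos\theta$. The state that bifurcates first has $k=0$ for even $N$, and $k=\pm\alpha/2$ for large odd $N$.

Floquet solutions of the linearized equation have the form $\e^{\lambda t+\ii pn}\phi(\theta)$, with $p\in\alpha\mathbb Z$ and $\phi$ periodic. The pairs $(\lambda,p)$ and $(\lambda+\ii\Omega,p+q)$ describe the same solutions, so we take $|\Im\lambda|\le\Omega/2$ and $|p|\le\pi$. We call the state \emph{unstable} if some exponent has $\Re\lambda>0$. We call it \emph{stable} if $\Re\lambda<0$ for all exponents except the two zeros due to rotation and time translation.

Linearizing the continuum form of \eqref{eq:amp} about the corresponding plane wave gives, in unscaled variables, the matrix
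\[
\mathsf M=\begin{pmatrix}
-D_1(p^2+2kp)-\sigma_2r^2&\ii\gamma_1rp&-\sigma_2r^2\\
\ii r[\gamma_2^*(p+k)-\gamma_2k]&-D_2p^2&\ii r[\gamma_2(p-k)+\gamma_2^*k]\\
-\sigma_2^*r^2&\ii\gamma_1^*rp&-D_1^*(p^2-2kp)-\sigma_2^*r^2
\end{pmatrix}.
\]
Write $\det(\lambda-\mathsf M)=\lambda^3+e_2^{\mathsf M}\lambda^2+e_1^{\mathsf M}\lambda+e_0^{\mathsf M}$, and let $O_j$ stand for $O((|r|+|k|+|p|)^j)$. The next lemma is proved in Appendix \ref{app:floquet}.

\begin{lemma}
\label{lem:floq}
For small $(r,k)$ there is a smooth family of solutions \eqref{eq:train}, with $\nu=\nu(r,k)$ and $\nu_c-\nu(r,0)=r^2/\rho^2+O(r^4)$. Given a small $p_0>0$, the following holds when $(r,k)$ is small enough. Every exponent with $\Re\lambda\ge0$ has $|p|\le p_0$ and solves
\begin{equation}
\label{eq:cubic}
\lambda^3+e_2\lambda^2+e_1\lambda+e_0=0,
\end{equation}
and for $|p|\le p_0$ every root of \eqref{eq:cubic} is an exponent. The $e_j(r,k,p)$ are smooth, and:
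\begin{itemize}
\item[(i)] $e_j=e_j^{\mathsf M}+O_{8-2j}$;
\item[(ii)] $e_j$ is even in $r$, $\Re e_j$ is even in each of $k$ and $p$, and $\Im e_j$ is odd in each of $k$ and $p$;
\item[(iii)] $e_1$ is divisible by $p$, and $e_0$ by $p^2$;
\item[(iv)] at $r=0$, we have $e_2=0$ if $p=0$, and $e_0=0$ if $p=\pm2k$.
\end{itemize}
\end{lemma}

Properties (ii)--(iv) are exact, and this is what allows very small growth rates to be resolved. They also hold for the $e_j^{\mathsf M}$, which are the leading homogeneous parts of the $e_j$. At $p=0$ the roots are $0$, $0$ and $-2r^2(\Re\sigma_2+O_2)$, so only $p\ne0$ can cause instability.

\subsection{The onset of spatial modulations}

Put $y=p^2/r^2$. For $k=0$, expanding the determinant gives
\[
e_2^{\mathsf M}=r^2L_2(y),\qquad e_1^{\mathsf M}=p^2r^2L_1(y),\qquad e_0^{\mathsf M}=p^2r^4P(y),
\]
where
\begin{align*}
L_2&=2\Re\sigma_2+(2\Re D_1+D_2)y,\\
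L_1&=2\Re(\sigma_2D_1^*+\sigma_2D_2+\gamma_1\gamma_2^*)+(|D_1|^2+2D_2\Re D_1)y,\\
P&=|D_1|^2D_2y^2+2\big[D_2\Re(\sigma_2D_1^*)+\Re(\gamma_1^*\gamma_2D_1)\big]y-4\Im(\sigma_2\gamma_1^*)\Im\gamma_2 .
\end{align*}
Up to a change of variable, $P$ is the polynomial found in \cite{TDR}. The complete criterion involves two further quantities,
\[
Q=L_1L_2-P,\qquad J=\Re\sigma_2+\frac{\Re\gamma_1\,\Re\gamma_2}{D_2}.
\]
The quadratic $Q$ has leading coefficient $2|D_1+D_2|^2\Re D_1>0$.

\begin{theorem}
\label{thm:stab}
Let $k=0$ for even $N$ and $k=\pm\alpha/2$ for odd $N$. Let $r>0$ be small.
\begin{itemize}
\item[(a)] \emph{All rings.} For $p\in\alpha\mathbb Z\setminus\{0\}$, let $\Sigma$ be the largest real part of a root of \eqref{eq:cubic}, and $\Sigma_{\mathsf M}$ that of an eigenvalue of $\mathsf M$. If $P(0)\ne0$ then, uniformly in $N$,
\[
\Sigma=\Sigma_{\mathsf M}+o\big(|\Sigma_{\mathsf M}|+\min(p^2,r^2)\big)\qquad\text{as }(r,p)\to0 .
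\]

\item[(b)] \emph{Even rings.} If $P$ and $Q$ are positive on $[0,\infty)$, there is $r_0>0$ such that the state is stable for all $r<r_0$ and all even $N$. If either is negative somewhere on $[0,\infty)$, then for each small $r$ the state is unstable for all large even $N$.

\item[(c)] \emph{Second bifurcation.} Suppose that $PQ$ has a positive root and that its largest one, $y_c$, is simple. Put $\mu_c=\rho\sqrt{y_c}$. There is $C>0$ such that, for large even $N$, the state is stable if $\mu>\mu_c+CN^{-2}$, and unstable if $\mu_c-C^{-1}<\mu<\mu_c-CN^{-2}$. The instability has $p=\pm\alpha$. It occurs through a real exponent if $P(y_c)=0$, and through a nonreal pair if $Q(y_c)=0$.

\item[(d)] \emph{Odd rings at onset.} If $J\ne0$, there is $C>0$ such that, for odd $N\ge C$ and $r\le1/(CN)$, the state is stable if $J>0$ and unstable if $J<0$.
\end{itemize}
\end{theorem}

\begin{proof}
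(a) We always have $|k|\le|p|/2$. It suffices to treat sequences along which $y$ converges in $[0,\infty]$ and $k/p$ converges.

\emph{Case 1: $y$ has a finite positive limit.} After the scaling $\lambda\mapsto r^2\lambda$, both cubics converge to the same monic cubic, by (i). Hence $\Sigma-\Sigma_{\mathsf M}=o(r^2)$.

\emph{Case 2: $y\to0$.} Put $\tilde e_2=e_2/r^2$, $\tilde e_1=e_1/(p^2r^2)$ and $\tilde e_0=e_0/(p^2r^4)$. By (ii) and (iii), $\Re e_1$ and $\Re e_0$ are divisible by $p^2$. Likewise, $\Im e_2$ and $\Im e_1$ are divisible by $kp$, and $\Im e_0$ by $kp^3$. With (i), this gives
\begin{gather*}
\Re\tilde e_2\to2\Re\sigma_2,\qquad\Re\tilde e_1\to L_1(0),\qquad\Re\tilde e_0\to P(0),\\
\Im\tilde e_2=O(y),\qquad\Im\tilde e_1=O(1),\qquad\Im\tilde e_0=O(y).
\end{gather*}
With $\lambda=prz$, equation \eqref{eq:cubic} becomes
\[
(\Re\tilde e_2)z^2+\Re\tilde e_0+\frac pr\,(z^3+\tilde e_1z)=O(y)
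\]
for bounded $z$. Let $z_0^2=-\Re\tilde e_0/\Re\tilde e_2$, which stays away from zero. Perturbing the simple roots $\pm z_0$ gives
\[
z=\pm z_0-\frac pr\,\frac{z_0^2+\tilde e_1}{2\Re\tilde e_2}+O(y).
\]
The third root is $\lambda=-2r^2(\Re\sigma_2+o(1))$. If $P(0)<0$, then $z_0$ is real and $\Sigma\sim|prz_0|$. If $P(0)>0$, then $z_0$ is purely imaginary, and
\begin{equation}
\label{eq:sound}
\Im\lambda=\pm pr\Big(\sqrt{\frac{P(0)}{2\Re\sigma_2}}+o(1)\Big),\qquad
\Re\lambda=-p^2\Big(\frac{Q(0)}{8(\Re\sigma_2)^2}+o(1)\Big).
\end{equation}
The same calculation applies to $\mathsf M$, which proves the claim in this case.

\emph{Case 3: $y\to\infty$.} For both cubics, the roots divided by $p^2$ approach $-D_1(1+2k/p)$, $-D_2$ and $-D_1^*(1-2k/p)$. If $|k|\le|p|/4$, their real parts are negative and bounded away from zero, so $\Sigma/\Sigma_{\mathsf M}\to1$.

The only other possibility is $p=\pm2k$, and by (ii) we may take $p=-2k$. Then
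\[
e_0^{\mathsf M}=2D_1^*r^2p^4(\sigma_2D_2+\gamma_1\Re\gamma_2)+O(r^4p^2).
\]
By (i), (ii) and (iv), $e_0-e_0^{\mathsf M}=O(r^2p^6)$. Two roots are asymptotic to $-D_2p^2$ and $-2D_1^*p^2$, and the product of all three is $-e_0$. For both cubics the third root is therefore
\begin{equation}
\label{eq:mirror}
\lambda=-r^2\Big(\sigma_2+\frac{\gamma_1\Re\gamma_2}{D_2}+o(1)\Big).
\end{equation}
This completes (a).

(b) For $k=0$ the $e_j$ are real, $e_2>0$, and $e_1,e_0$ are divisible by $p^2$. By the Routh-Hurwitz criterion, all roots have negative real part if $e_0>0$ and $e_1e_2-e_0>0$. Some root has positive real part if either quantity is negative. By (i),
\begin{equation}
\label{eq:RH}
\frac{e_0}{p^2r^4}=P(y)+(1+y)^2O_2,\qquad\frac{e_1e_2-e_0}{p^2r^4}=Q(y)+(1+y)^2O_2 .
\end{equation}
If $P$ and $Q$ are positive on $[0,\infty)$, they exceed $(1+y)^2/C$. Both quantities are then positive once $p_0$ and $r_0$ are small. If $P$ or $Q$ is negative on a compact interval, then for fixed $r$ every large ring has a mode with $y$ in that interval.

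(c) For $\mu\ge\mu_c/2$ we have $r=O(1/N)$. The modes $p=\pm\alpha$ have $y=(\mu/\rho)^2(1+O(N^{-2}))$. For bounded $y$, their errors in \eqref{eq:RH} are $O(N^{-2})$. Exactly one of $P$ and $Q$ changes sign at $y_c$, with nonzero slope, and the other is positive there.

For $y\ge2y_c$, both $P$ and $Q$ exceed $(1+y)^2/C$, so such modes are stable as in (b). When $\mu\ge\frac34\mu_c$ and $N$ is large, this covers all $|p|\ge2\alpha$. Finally, where $P=0$ the matrix $\mathsf M$ has a simple zero eigenvalue. Where $Q=0$ it has the pair $\pm\ii(e_1^{\mathsf M})^{1/2}\ne0$.

(d) Here $y\ge(2\pi C)^2$ for every $p\ne0$. Case 3, which did not use $P(0)\ne0$, applies when $p_0$ is small and $C$ is large. All roots have negative real part, except possibly \eqref{eq:mirror} and its conjugate, whose real part is $-r^2(J+o(1))$.
\end{proof}

Equation \eqref{eq:sound} shows that, when $P(0)>0$, long waves on the vibrating lattice propagate like sound, at a speed proportional to the vibration amplitude. Their damping has the sign of $Q(0)$. The mechanism, a phase coupled to a second neutral mode, is the one described by Coullet and Fauve \cite{CF}.

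The mode in \eqref{eq:mirror} is the mirror image of the traveling wave, so (d) decides the usual competition between counter-propagating waves at a dihedral Hopf bifurcation \cite{GSS}. The same combination as $J$ occurs for patterns coupled to a conserved field \cite{MC,GLSZ}. The mirror mode must be exactly neutral at $r=0$, and \eqref{eq:bc} guarantees this. In \cite{TDR} its growth rate is the difference of a diffusive and an advective term that are approximated separately. These need not cancel, and any mismatch dominates at large $\mu$.

\subsection{Dependence on the wave kernel}

Both $Q$ and $J$ can be decisive in the droplet system. Let $K=\e^{-\nu s}H(x)$, where $H$ is smooth, even and supported in $|x|<2\delta$. For a parameter $\kappa\ne0$, prescribe
\[
H''(0)=-\tfrac5{16},\quad H''(\delta)=\tfrac3{32},\quad H'''(\delta)=\tfrac{\kappa}{16},\quad H''''(0)=\tfrac{59}{24},\quad H''''(\delta)=-\tfrac3{16}.
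\]
Then $c(q)=(3\cos q-5)/16$, and \eqref{eq:thr} holds with $\nu_c=\omega=\frac12$. Formulas \eqref{eq:coef} give $\sigma_0=1+2\ii$, $b_0=\frac12$, $\gamma=-\kappa(3-\ii)/8$ and
\[
\sigma_1=\tfrac12,\quad\sigma_2=1,\quad D_1=\tfrac{3}{160}(1+3\ii),\quad D_2=\tfrac38,\quad\gamma_1=\tfrac{\kappa}{40}(-1+7\ii),\quad\gamma_2=\tfrac\kappa4(3+\ii).
\]
The bifurcation is supercritical, $J=1-\kappa^2/20$, and
\begin{align*}
P&=\frac{27}{20480}y^2+\frac{18+21\kappa^2}{1280}y+\frac{7\kappa^2}{40},\\
Q&=\frac{243}{40960}y^2+\frac{27(82+\kappa^2)}{6400}y+\frac{3(21-\kappa^2)}{40}.
\end{align*}
Since $P$ has no nonnegative root, a criterion based on $P$ alone detects no instability. Theorem \ref{thm:stab} shows that there are three regimes.
\begin{itemize}
\item For $0<\kappa^2<20$, all even rings are stable for $r<r_0$, and large odd rings are stable at onset.
\item For $20<\kappa^2<21$, all even rings are stable for $r<r_0$, but \emph{every} large odd ring is unstable at onset.
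\item For $\kappa^2>21$, large even rings undergo an oscillatory second bifurcation, located by the unique positive root of $Q$.
\end{itemize}
Thus the second bifurcation of an even ring need not occur through a real exponent, and an instability of an odd ring at onset need not be an artifact.

\section{Long-time solutions}
\label{sec:long}

We now compare the lattice with exact solutions $\tilde Z=(\tilde A,\tilde B)$ of \eqref{eq:amp}, assuming only (H1) and (H2). Part (a) below holds for both the discrete and the continuum form of \eqref{eq:amp}. Parts (b) and (c) refer to the continuum form, which does not depend on $\eps$. Its states are bounded and uniformly continuous, together with their first derivatives. They live either on the line, or on a ring of fixed length $N\eps$ and fixed parity in \eqref{eq:bc}. Distances are measured by $|\cdot|$.

\begin{theorem}
\label{thm:long}
Fix positive $R_0,R,R',T_0,T_1$, and let $\eps$ be small. In (a) and (c), assume \eqref{eq:g}, that \eqref{eq:B} holds up to a slow time $T_2\ge T_1$, and that $\|g\|\le\eps^5$ afterwards.
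\begin{itemize}
\item[(a)] Let $\tilde Z$ solve \eqref{eq:amp} on $[T_2,T_2+T_0]$ with $|\tilde Z|\le R'$. Suppose that $|Z-\tilde Z|+\|B-\tilde B\|\le R'\eps^2$ at $T_2$. Then, on this interval, \eqref{eq:B} holds with constant $4R'+1$, we have $|Z-\tilde Z|\le C\eps^2$, and
\[
\sup_n\big|x_n-n\delta-\eps[\tilde A_nE_n+\cc+\tilde B_n]\big|\le C\eps^3 .
\]
The constant $C$ is independent of $N$ and $T_2$.

\item[(b)] Let $Z^0$ be a smooth state with bounded derivatives of all orders. There is a lattice solution, unforced for $T>1$, that obeys \eqref{eq:g} and \eqref{eq:B} up to $T=1$ with constants depending on $Z^0$, and has $Z(1)=Z^0+O(\eps^2)$ in $C^1$.

\item[(c)] Let $\mathscr A$ be a set of states. Suppose that every solution starting at a distance $d\le d_0$ from $\mathscr A$ exists globally, with $|\tilde Z|\le R'$ and $\operatorname{dist}(\tilde Z(T),\mathscr A)\le C_0\e^{-T/C_0}d$. If $\operatorname{dist}(Z(T_2),\mathscr A)\le d_0$ and $\eps$ is small in terms of $d_0$ and $C_0$ as well, then \eqref{eq:exp} holds for all $T\ge T_2$, and
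\[
\operatorname{dist}(Z(T),\mathscr A)\le C\big(\e^{-(T-T_2)/C}+\eps^2\big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) Work on the maximal interval on which \eqref{eq:B} holds with constant $\max(R,4R')+2$. There Theorem \ref{thm:main} applies, with remainders $O(\eps^2)$. For $\Re D>0$ and $j=0,1$, we have $\|\nabla^j\e^{TD\Delta}\|\le CT^{-j/2}$. This follows from the heat kernel in the continuum case, and from Appendix \ref{app:green} in the discrete case.

The nonlinear terms are Lipschitz from $|\cdot|$ to $\|\cdot\|$ on sets where $|Z|$ is bounded. Hence $\xi=|Z-\tilde Z|+\|B-\tilde B\|$ satisfies
\[
\xi(T)\le C\eps^2+C\int_{T_2}^T(T-T')^{-1/2}\xi(T')\,\mathrm dT' .
\]
Substituting this inequality into itself once removes the singularity, and Gronwall's lemma gives $\xi\le C\eps^2$. By \eqref{eq:back}, the bounds \eqref{eq:B} then hold with constant $4R'+1$. The maximal interval therefore reaches $T_2+T_0$, and \eqref{eq:exp} gives the last estimate.

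(b) Take a smooth function $\psi(T)$ that vanishes for $T\le0$ and equals $1$ for $T\ge\frac12$. For $T\le1$, prescribe
\[
u_n=\eps\psi(T)\big[A^0(\eps n)E_n+\cc+B^0(\eps n)\big]
\]
and define $g$ by \eqref{eq:u}. Continue with $g=0$ for $T>1$.

Clearly \eqref{eq:B} holds for $T\le1$. At the critical points $\D=O(\eps^2)$ and $\partial_q\D=0$, so Taylor expansion gives $\dd^j\mathcal Lu=O(\eps^{3+j})$. Lemma \ref{lem:nl}, whose proof also applies with $\ell\equiv\eps$, gives the same bound for $\dd^jf$. Thus \eqref{eq:g} holds.

By Lemma \ref{lem:reg} and \eqref{eq:AB}, $Z$ and $\nabla Z$ change by $O(\eps^2)$ over one fast period. Take temporal Fourier coefficients in \eqref{eq:exp} over the last period before $T=1$. This shows that $Z(1)-Z^0$ and $\nabla(Z(1)-Z^0)$ are $O(\eps^2)$ at the lattice sites. The bounded second and third derivatives extend the estimate to $C^1(\mathbb R)$.

(c) Replace $R$ by $\max(R,4R'+1)$, and choose $T_0$ with $C_0\e^{-T_0/C_0}\le\frac12$. Let $d^{(j)}$ be the distance of $Z(T_2+jT_0)$ from $\mathscr A$. If $d^{(j)}\le d_0$, apply (a) to the exact solution starting from that state. Then \eqref{eq:B} persists with the same $R$, and
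\[
d^{(j+1)}\le\tfrac12d^{(j)}+C\eps^2\le d_0 .
\]
By induction, $d^{(j)}\le2^{-j}d_0+2C\eps^2$ for all $j$. Part (a) covers the intermediate times.
\end{proof}

\section{Discussion \& conclusion}
\label{sec:disc}

The amplitude equations \eqref{eq:amp}, with boundary conditions \eqref{eq:bc}, describe every weakly nonlinear motion of the lattice near the out-of-phase threshold, for any number of droplets. Their smooth solutions are realized by the lattice with an error $O(\eps^3)$ in position, and their exponentially attracting states trap it permanently. The stability of the uniform oscillation depends on $Q$ and $J$ as well as on the previously known polynomial $P$.

Several questions remain. The bounds \eqref{eq:B} have been proved for all time only near attracting states, and we have not shown that the solitons and breathers computed in \cite{TDR} are such states. Theorem \ref{thm:stab} is a spectral result, and we have not evaluated $Q$ or $J$ for the Bessel kernel used in \cite{TDR}. Finally, (H2) excludes critical wavenumbers away from $\pi$, for which \eqref{eq:null} no longer gains an order and two counter-propagating amplitudes are needed.

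\begin{appendices}

\section{Decomposition of the Green's function}
\label{app:green}

We prove Lemma \ref{lem:green}. By (H1), $\D$ is analytic in $\Re\lambda>-\eta$ and smooth in $(q,\nu)$. On $\Re\lambda\ge-\eta/2$, the function $\D-\lambda^2-\lambda$ and its $q$-derivatives are bounded. The zeros in this half-plane therefore lie in a compact set.

Choose $c_1\in(0,\eta/4)$ such that, for $\nu=\nu_c$ and $q\in\{0,\pi\}$, only the critical zeros lie in $\Re\lambda\ge-2c_1$. Let $q_0$ and $\eps$ be small, and $|k|\le2q_0$. By the implicit function theorem and Rouch\'e's theorem, the zeros in this half-plane are then $\Lambda_0(k)$ at $q=k$, and $\ii\omega+\Lambda_1(k)$ and its conjugate at $q=\pi+k$. They are simple and smooth, with real parts above $-c_1/2$.

These zeros are even in $k$, $\Lambda_0$ is real, and $\Lambda_0(0)=0$ for all $\nu$. Let $\chi$ be a smooth even cutoff, equal to $1$ for $|k|\le q_0/2$ and supported in $|k|\le q_0$. Define $\chi_i$ as $\chi$ divided by the value of $\partial_\lambda\D$ at the corresponding zero. Implicit differentiation gives \eqref{eq:sym}.

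Split $G$ by the partition of unity $\chi(q)$, $\chi(q-\pi)$ and $1-\chi(q)-\chi(q-\pi)$. In the first two pieces, move the Laplace inversion contour to $\Re\lambda=-c_1$. The residues are the explicit terms of the lemma. On the support of the third piece, (H2) and compactness exclude zeros from a half-plane $\Re\lambda\ge-2c_2$ with $c_2>0$, and we move the contour to $\Re\lambda=-c_2$.

On these lines, $1/\D$ and $\partial_q(1/\D)$ are $O((1+|\lambda|)^{-2})$. Hence $G_s$ and $\partial_qG_s$ decay exponentially in $t$, and \eqref{eq:carlson} bounds $\|G_s(t)\|$.

Finally, $\Re\Lambda_i\le C\eps^2-k^2/C$ and $|\Lambda_i'|\le C|k|$. Let $\Pi$ be the cutoff used in Lemma \ref{lem:reg}. For $t\le\eps^{-2}$, the symbol $\mathsf m=\Pi(k)(\ii\sin k)^j\e^{\Lambda_it}$ therefore satisfies
\[
\|\mathsf m\|_{L^2}\le C(1+t)^{-j/2-1/4},\qquad\|\mathsf m'\|_{L^2}\le C(1+t)^{-j/2+1/4}.
\]
Now \eqref{eq:carlson} gives \eqref{eq:semi}. The same computation applies on $[-\pi,\pi]$ to $\exp(-4Dt\sin^2(k/2))$, which is the symbol of $\e^{TD\Delta}$. \qed

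\section{Reduction of the Floquet problem}
\label{app:floquet}

We prove Lemma \ref{lem:floq}. Here $\mathrm H^j$ denotes the Sobolev space of $2\pi$-periodic functions.

\emph{Existence.} The wave train \eqref{eq:train} solves the unforced lattice equation when
\[
\Phi\equiv\Omega^2U''+\Omega U'+V+\sum_m\int_0^\infty\partial_xK(m\delta+w,s)\,\mathrm ds=0,
\]
where $w=Vs+U(\theta)-U(\theta-qm-\Omega s)$. For small $V$ and each $j\ge1$, $\Phi$ is a $C^1$ map of $U\in\mathrm H^{j+2}$ and the parameters into $\mathrm H^j$.

Write $U=2r\cos\theta+W$, where $W$ contains the harmonics $\e^{\ii j\theta}$ with $|j|\ge2$. For these harmonics, $\D(\ii j\omega,j\pi;\nu_c)\ne0$ by (H2). The implicit function theorem therefore gives $W(r,V,\Omega,\nu,k)=O(r^2)$ in $\mathrm H^3$. The equation expresses $W''$ through lower-order terms, so $W$ is smooth in $\theta$, and the linearization is invertible in every $\mathrm H^j$. Repeated differentiation then shows that $W$ is smooth in the parameters, since each derivative of the shift costs only one $\theta$-derivative.

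It remains to solve $\Phi_0=0$ and $\Phi_1/r=0$, where $\Phi_j$ are the Fourier coefficients of $\Phi$. The quotient is smooth, because $\Phi_1=0$ at $r=0$. At the bifurcation point, the derivatives of $\Phi_0$ and $\Phi_1/r$ with respect to $(V,\Omega,\nu)$ are $(b_0,0,0)$ and $(\ast,\ii\sigma_0,\sigma_0\sigma_1)$. This real $3\times3$ Jacobian is invertible, since $\Re\sigma_1\ne0$. We obtain $V,\Omega,\nu$ as smooth functions of $(r,k)$. At $r=0$ we have $V=0$ and $\D(\ii\Omega,\pi+k;\nu)=0$.

By uniqueness, the shift $\theta\mapsto\theta+\pi$ sends $r$ to $-r$. The reflection $u_n\mapsto-u_{-n}$ sends $(r,k,V)$ to $(-r,-k,-V)$. Thus $\Omega$ and $\nu$ are even in $r$ and in $k$, and $V=O(r^2k)$.

At $k=0$, the leading part of $w$ is even in $m$, so the force of order $r^2$ vanishes. Hence $W=O_3$, and the equation $\Phi_1/r=0$ reads
\begin{equation}
\label{eq:branch}
\D(\ii\Omega,\pi+k;\nu)+\sigma_0\sigma_2r^2=O_3 .
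\end{equation}
With evenness in $r$, this gives the stated expansion of $\nu(r,0)$.

\emph{Location of the exponents.} The Floquet problem is $\mathsf L\phi=0$, where
\begin{align*}
\mathsf L\phi={}&(\lambda+\Omega\partial_\theta)^2\phi+(\lambda+\Omega\partial_\theta)\phi\\
&+\sum_m\int_0^\infty\partial_x^2K(m\delta+w,s)\big[\phi(\theta)-\e^{-\lambda s-\ii pm}\phi(\theta-qm-\Omega s)\big]\mathrm ds .
\end{align*}
As an operator from $\mathrm H^2$ to $L^2$, $\mathsf L$ is norm-continuous in all parameters. It is invertible for large $\Re\lambda$, because the memory term is bounded.

At $r=k=0$ it is diagonal, with entries $\D(\lambda+\ii j\omega,p+j\pi)$. In the region $\Re\lambda\ge0$, $|\Im\lambda|\le2\omega/3$, $|p|\le\pi$, these vanish only for $\lambda=p=0$ and $j=0,\pm1$. By compactness, all exponents with $\Re\lambda\ge0$ lie arbitrarily close to $(\lambda,p)=(0,0)$ when $(r,k)$ is small.

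Near that point, the block $|j|\ge2$ of $\mathsf L$ is invertible. The exponents are the zeros of $\det\mathsf S$, where $\mathsf S$ is the Schur complement on the harmonics $j=1,0,-1$. This matrix is analytic in $\lambda$, and smooth in $(r,k,p)$ by the argument used for $W$.

\emph{The reduced matrix.} From now on, $\lambda$ counts as second order in $O_j$. Put $\beta_j=1-\e^{-\ii(p+jq)m-(\lambda+\ii j\Omega)s}$. For $j=0,\pm1$,
\[
\mathsf L\e^{\ii j\theta}=\Big[\D(\lambda+\ii j\Omega,p+jq)+\langle w\beta_j\rangle_3+\tfrac12\langle w^2\beta_j\rangle_4+O_3\Big]\e^{\ii j\theta},
\]
where $w=r(1-\e^{-\ii qm-\ii\Omega s})\e^{\ii\theta}+\cc+O_3$. By parity in $m$, $\langle w\beta_j\rangle_3=O_2$. The coupling from the other harmonics back to these three is $O(r)$, so eliminating them changes the $3\times3$ block only by $O_3$. Using \eqref{eq:branch} and $\beta\zeta^*=-\beta^*$, we find, up to $O_3$,
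\begin{align*}
\mathsf S_{1,1}&=\sigma_0\big[\lambda+D_1(p^2+2kp)+\sigma_2r^2\big],\qquad\mathsf S_{1,-1}=\sigma_0\sigma_2r^2,\\
\mathsf S_{1,0}&=r\langle\ii pm\beta\rangle_3=-\ii\gamma rp,\qquad\mathsf S_{0,0}=b_0(\lambda+D_2p^2),\\
\mathsf S_{0,1}&=r\big\langle(1-\zeta^*\e^{\ii km})(1-\zeta\e^{-\ii(k+p)m})\big\rangle_3=\ii r\big[\gamma(p+k)-\gamma^*k\big].
\end{align*}
The other entries follow from the reality relation $\mathsf S_{-j,-l}(\lambda,p)=\mathsf S_{j,l}(\lambda^*,-p)^*$. Therefore
\[
\mathsf S=\operatorname{diag}(\sigma_0,b_0,\sigma_0^*)\,(\lambda-\mathsf M)+O_3 .
\]

\emph{Properties (i)--(iv).} At $r=k=p=0$, $\det\mathsf S$ has a triple zero at $\lambda=0$. Nearby, it is a nonvanishing factor times a monic cubic \eqref{eq:cubic}. Both are smooth, because the power sums of the roots are Cauchy integrals.

The shift and the reflection show that the roots are unchanged by $r\mapsto-r$ and by $(k,p)\mapsto(-k,-p)$. The reality relation shows that $p\mapsto-p$ conjugates them. This proves (ii).

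Comparing terms of lowest order shows that the cubic equals $\det(\lambda-\mathsf M)+O_7$. By (ii) it contains only terms of even order, which gives (i).

For $r\ne0$ and $\lambda=p=0$, the kernel of $\mathsf L$ contains $1$ and $U'$. Hence $\mathsf S$ has rank at most one there, and $\det\mathsf S=O(|\lambda|^2+p^2)$. This gives (iii), which extends to $r=0$ by continuity.

At $r=0$, $\mathsf S$ is diagonal, with entries $\D(\lambda+\ii j\Omega,p+jq)$. At $\lambda=p=0$ all three vanish. At $\lambda=0$ and $p=\mp2k$, the entry $j=\pm1$ vanishes, because $\D$ is even about $\pi$. This proves (iv). \qed

\end{appendices}

\end{document}
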